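\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Urd}{\frac{\mathrm{d}^+}{\mathrm{d}t}}
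\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1.}\enspace}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\NI}{NI}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The convergence threshold of Wasserstein--Fisher--Rao descent-ascent]{On the exact convergence threshold of Wasserstein--Fisher--Rao gradient descent-ascent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wasserstein gradient descent-ascent (GDA) finds the equilibrium of an entropy-regularized zero-sum game when the payoff is strongly convex-concave. For other payoffs it can oscillate forever. We determine exactly how much birth--death is needed to restore global convergence.
Consider the single-timescale Wasserstein--Fisher--Rao GDA flow with transport rate $\gamma>0$, birth--death rate $\alpha>0$ and temperature $\tau>0$. We prove that it converges for all confined $\lambda$-convex-concave payoffs, in all dimensions, if and only if $\gamma\lambda+2\alpha\tau\ge0$.
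Above the threshold, the exponential rate is at least $\min\{\alpha\tau,\gamma\lambda+2\alpha\tau\}$. It does not depend on the dimension, the strength of the coupling or a log-Sobolev constant, and no warm start is needed. In particular, every smooth game on a torus is solved once $\alpha$ exceeds an explicit constant.
The proof rests on a system of evolution variational inequalities in which the squared distance is replaced by an infimal convolution of the transport cost and the relative entropy. Below the threshold we construct periodic solutions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The entropy-regularized mixed Nash equilibrium of a zero-sum game with payoff $\ell\colon\X\times\Y\to\R$ is the saddle point $(\mu^\ast,\nu^\ast)$ of
\[
\phi(\mu,\nu)\coloneqq\iint\ell\dd(\mu\otimes\nu)+\tau H(\mu)-\tau H(\nu),\qquad H(\mu)\coloneqq\int\mu\log\mu .
\]
A natural way to look for it is to run a gradient descent-ascent (GDA) flow on probability measures. Isobe and Shimoyama \cite{IS} characterized the Wasserstein GDA flow by a system of evolution variational inequalities (EVIs). They deduced exponential convergence in the strongly convex-concave case, and left open the case of $\lambda$-convex-concave payoffs with $\lambda\in\R$. That case contains every smooth game on a torus, which is the setting of the open problem of Wang and Chizat \cite{WC24}. Mourrat and Pillaud-Vivien \cite{MPV} have since found a payoff with $\lambda<0$ for which the Wasserstein flow does not converge.

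It is therefore necessary to ask what must be added to transport. The standard candidate, proposed for games by Domingo-Enrich et al.\ \cite{DE}, is to let mass be created and destroyed as well as moved. This gives the GDA flow of the Wasserstein--Fisher--Rao (WFR) geometry. The guarantees known to us for this flow are either local or concern approximate equilibria obtained by time averaging. The difficulty is that its two parts have different Lyapunov functionals. Transport calls for $W_2^2$ and birth--death calls for the relative entropy, and each part can increase the functional of the other.

In this paper we find a functional that serves both parts. With it the WFR flow satisfies a system of EVIs in which birth--death raises the convexity modulus from $\lambda$ to $\lambda+2\alpha\tau/\gamma$ (Section~\ref{sec:evi}). We then show that the constant $2$ cannot be improved (Section~\ref{sec:periodic}). Section~\ref{sec:wp} contains the necessary well-posedness theory, and Section~\ref{sec:torus} treats arbitrary smooth games on the torus.

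\subsection{Problem setting}

Let $\X$ and $\Y$ be two Euclidean spaces or two flat tori, and fix $\gamma,\alpha,\tau>0$. We identify absolutely continuous measures with their densities and write $\KL$ for the relative entropy. A payoff $\ell\in C^2$ is \emph{$\lambda$-convex-concave} if
\[
\nabla_x^2\ell\ge\lambda I\quad\text{and}\quad-\nabla^2_y\ell\ge\lambda I .
\]
This places no restriction on the size of $\nabla_x\nabla_y\ell$. For a time-dependent potential $V_t$, consider the equation
\begin{equation}\label{eq:WFR}
\partial_t\mu_t=\gamma\dv(\mu_t\nabla\Psi_t)-\alpha\mu_t\Big(\Psi_t-\int\Psi_t\dd\mu_t\Big),\qquad\Psi_t\coloneqq V_t+\tau\log\mu_t .
\end{equation}
A curve of probability densities $\mu_t=\e^{-u_t}$ is \emph{regular} if $u\in C^{1,2}$ and $\|\nabla^2u_t\|_\infty+\int|x|^2\dd\mu_t$ is locally bounded in $t$. Moment conditions are void on a torus.

\begin{definition}[WFR gradient descent-ascent flows]
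A \emph{WFR-GDA flow} is a pair of regular curves $(\mu_t,\nu_t)_{t\ge0}$ which solve \eqref{eq:WFR} with the respective potentials $\int\ell(\cdot,y)\dd\nu_t(y)$ and $-\int\ell(x,\cdot)\dd\mu_t(x)$.
\end{definition}

Both players use the same rates, so there is a single timescale. Setting $\alpha=0$ would give the mean-field Langevin descent-ascent flow of \cite{WC24}.

The next assumption supplies a class in which flows and saddle points exist. Here $C_b^\infty$ denotes the smooth functions which are bounded together with each of their derivatives.

\begin{assumption}[Confined payoffs]\label{ass}
On tori, $\ell$ is smooth. On Euclidean spaces,
\[
\ell(x,y)=\tfrac K2\big(|x|^2-|y|^2\big)+x\cdot By+\ell_0(x,y),
\]
where $K>0$, $B$ is any matrix, and $\ell_0$, $x\cdot\nabla_x\ell_0$, $y\cdot\nabla_y\ell_0$ belong to $C_b^\infty$.
\end{assumption}

Under this assumption, a density is \emph{admissible} if it is proportional to $\e^{-u}$ with
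\begin{equation}\label{eq:ansatz}
u(x)=\tau^{-1}\big(\tfrac K2|x|^2-b\cdot x\big)+r(x),\qquad r\in C_b^\infty ,
\end{equation}
for some vector $b$. A flow is \emph{admissible} if both components have this form, with $b$ and every $C_b^k$ norm of $r$ locally bounded in time. On tori we set $K=0$, $B=0$, $b=0$ and $\ell_0=\ell$, so that every smooth positive density is admissible.

\subsection{Summary of Main Results}

For probability measures $\rho,\mu\in\Ptwo$ with finite second moments, define
\begin{equation}\label{eq:D}
\D(\rho,\mu)\coloneqq\min_{\sigma\in\Ptwo}\Big\{\frac1{2\gamma}W_2^2(\rho,\sigma)+\frac1\alpha\KL(\sigma|\mu)\Big\},
\qquad
\kappa\coloneqq\min\{\alpha\tau,\ \gamma\lambda+2\alpha\tau\}.
\end{equation}
Our first result has the form of the EVIs of \cite{IS}, with $\D$ in place of the squared distance. Its point is that $\kappa$ can be positive when $\lambda$ is negative.

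\begin{theorem}[EVIs for WFR-GDA]\label{thm:evi}
Let $\ell\in C^2$ have bounded Hessian and be $\lambda$-convex-concave for some $\lambda\in\R$. Then every WFR-GDA flow satisfies
\[
\left\{
\begin{aligned}
&\Urd\D(\rho,\mu_t)+\kappa\,\D(\rho,\mu_t)+\phi(\mu_t,\nu_t)\le\phi(\rho,\nu_t),\\
&\Urd\D(\rho',\nu_t)+\kappa\,\D(\rho',\nu_t)+\phi(\mu_t,\rho')\le\phi(\mu_t,\nu_t)
\end{aligned}
\right.
\]
for all $t\ge0$ and all $\rho\in\Ptwo(\X)$, $\rho'\in\Ptwo(\Y)$ of finite entropy. Here $\Urd$ is the upper right Dini derivative.
\end{theorem}

Let $\mathsf d(\rho,\mu)$ be the supremum of $\int f\dd(\rho-\mu)$ over $1$-Lipschitz $f$ with $\osc f\coloneqq\sup f-\inf f\le1$. This distance metrizes weak convergence.

\begin{theorem}[Global convergence]\label{thm:conv}
Suppose that Assumption~\ref{ass} holds and that $\ell$ is $\lambda$-convex-concave with
\begin{equation}\label{eq:threshold}
\gamma\lambda+2\alpha\tau\ge0 .
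\end{equation}
Then $\phi$ has a unique saddle point $(\mu^\ast,\nu^\ast)$, and every admissible pair $(\mu_0,\nu_0)$ generates a unique admissible WFR-GDA flow. There is $c>0$, independent of the initial data, such that $\mathcal D(t)\coloneqq\D(\mu^\ast,\mu_t)+\D(\nu^\ast,\nu_t)$ satisfies $\mathcal D(t)\le\e^{-(\kappa+c)t}\mathcal D(0)$. Moreover,
\[
\mathsf d^2(\mu^\ast,\mu_t)+\mathsf d^2(\nu^\ast,\nu_t)\le\Big(1+\frac{\alpha}{4\gamma}\Big)\e^{-(\kappa+c)t}\big(W_2^2(\mu^\ast,\mu_0)+W_2^2(\nu^\ast,\nu_0)\big).
\]
\end{theorem}

The constant $c$ is needed only when equality holds in \eqref{eq:threshold}. Otherwise $\kappa>0$, and dropping $c$ leaves a rate and a prefactor which depend on $\gamma,\alpha,\tau,\lambda$ alone. The initial data enter through $W_2$, and no bound on $\mu^\ast/\mu_0$ appears.

\begin{theorem}[Periodic flows below the threshold]\label{thm:sharp}
Suppose that $\gamma\lambda+2\alpha\tau<0$. Then there are $d\ge1$, a function $\mathcal U$ on $\R^d$ and an antisymmetric matrix $\Omega$ such that
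\[
\ell(x,y)=\mathcal U(x)-\mathcal U(y)+x\cdot\Omega y
\]
is $\lambda$-convex-concave, satisfies Assumption~\ref{ass}, and has a nonconstant periodic admissible WFR-GDA flow.
\end{theorem}

Thus \eqref{eq:threshold} is necessary and sufficient for convergence over the whole class. In particular, no fixed birth--death rate works for all payoffs.

\begin{remark}
The dimension in Theorem~\ref{thm:sharp} depends on $\gamma\lambda/(\alpha\tau)$. We do not determine the threshold in a fixed dimension or on a fixed torus, and we do not claim that the periodic flows are stable. All results concern the mean-field equation in continuous time.
\end{remark}

\subsection{Related works}

The results connect three lines of research.

\topic{Wasserstein GDA}
Global convergence under strong convex-concavity is proved in \cite{Cai,Conger,IS}. The paper \cite{CHS} develops a metric theory of EVIs for dissipative bifunctions. Without convex-concavity, one has local exponential stability \cite{SSMC,WC26}. One also has global convergence after separating the timescales \cite{Lu} or averaging the drift over the past \cite{Kim}. These global results rely on log-Sobolev constants, which are in general exponentially small in $1/\tau$. The counterexample of \cite{MPV} couples two double wells by a strong bilinear term, and our examples borrow this form.

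\topic{Birth--death dynamics}
The WFR geometry was introduced in \cite{CPSV,KMV,LMS18}. For games with $\tau=0$, \cite[Theorem~2]{DE} shows that a time average of the flow is an approximate equilibrium when $\gamma/\alpha$ is small. A particle discretization converges locally at an exponential rate \cite{WC22}, by a Lyapunov function which combines an entropy of the weights with squared distances of the positions. Lascu, Majka and Szpruch \cite{LMSz} prove exponential convergence of the pure Fisher--Rao flow, $\gamma=0$, from a warm start. For a single player, rates independent of the potential barriers are obtained in \cite{LLN,LSW} under a lower bound on the density ratio. In that case both parts of the flow decrease the objective, so their effects can be added. This is no longer true in a game.

\topic{Divergences and passivity}
The functional \eqref{eq:D} is not new. It is an entropy-transport cost in the sense of \cite{LMS18}, and it is studied as a proximal optimal transport divergence in \cite{BBKRZ}. EVIs with general costs are developed in \cite{ASS}. Our contribution is the inequality linking $\D$ to the WFR flow, together with its optimality. The proof of Theorem~\ref{thm:sharp} follows a principle from control theory: a system which is not passive can be destabilized by passive feedback. See \cite{MS} for its use in linearized game dynamics. We also use nonlinear elements to move power between frequencies, a classical device in circuit theory \cite{MR}.

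\section{Saddle points and well-posedness}\label{sec:wp}

A density $\mu_t\propto\e^{-u_t}$ solves \eqref{eq:WFR} if and only if, after a suitable function of time is added to $u$,
\begin{equation}\label{eq:HJ}
\partial_tu=\gamma(\nabla u\cdot\nabla\Psi-\Delta\Psi)+\alpha\Psi,\qquad\Psi=V-\tau u .
\end{equation}
Suppose that $V_t=\frac K2|x|^2+g(t)\cdot x+V^0_t(x)$, and insert \eqref{eq:ansatz}. Then \eqref{eq:HJ} splits into
\begin{align}
\dot b&=-(\gamma K+\alpha\tau)(b+g),\label{eq:b}\\
\partial_tr&=\gamma\tau(\Delta r-|\nabla r|^2)+(\beta-\gamma Kx)\cdot\nabla r-\alpha\tau r+S,\label{eq:r}
\end{align}
where
\[
\beta=\gamma(2b+g+\nabla V^0),\qquad
S=\tfrac\gamma\tau\big((Kx-b)\cdot\nabla V^0-b\cdot(b+g)\big)-\gamma\Delta V^0+\alpha V^0 .
\]
We first collect standard facts about \eqref{eq:r} with general coefficients.

\begin{lemma}\label{lem:HJ}
Let $\beta$, $S$ and all their space derivatives be continuous, and bounded on bounded time intervals.
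\begin{enumerate}
\item[(i)] For $r_0\in C_b^\infty$, equation \eqref{eq:r} has a unique global classical solution whose $C_b^k$ norms are locally bounded in time. For $t\ge1$, the $C_b^k$ norm of $r_t$ is bounded in terms of $\sup|r|$ and the $C_b^k$ norms of $\beta,S$ on $[t-1,t]$.
\item[(ii)] If $\tilde r$ is bounded, has bounded gradient, and solves \eqref{eq:r} up to an error of absolute value at most $\delta$, then
\[
\|r_t-\tilde r_t\|_\infty\le\e^{-\alpha\tau t}\|r_0-\tilde r_0\|_\infty+\delta\,\frac{1-\e^{-\alpha\tau t}}{\alpha\tau}.
\]
\item[(iii)] If $\beta,S$ are $T$-periodic, exactly one of the solutions in \textup{(i)} is $T$-periodic. It is stationary if $\beta,S$ are. A $T$-periodic subsolution lies below a $T$-periodic supersolution whenever both have bounded gradient.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $f$ of a subsolution and a supersolution with bounded gradients satisfies
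\[
\partial_tf\le\gamma\tau\Delta f+(\tilde\beta-\gamma Kx)\cdot\nabla f-\alpha\tau f
\]
with $\tilde\beta$ bounded. Hence $f-\varepsilon|x|^2$ satisfies the same inequality up to an error $C\varepsilon$, and attains its maximum. (No penalization is needed on a torus.) The maximum principle and $\varepsilon\downarrow0$ give (ii) and the last claim of (iii). Taking $\tilde r=0$ in (ii) bounds $\|r_t\|_\infty$ a priori.

The function $h=\e^{-r}$ solves
\[
\partial_th=\mathcal Lh+\beta\cdot\nabla h-h(\alpha\tau\log h+S),\qquad\mathcal L\coloneqq\gamma\tau\Delta-\gamma Kx\cdot\nabla .
\]
By Mehler's formula, $\e^{t\mathcal L}$ is bounded on $C_b^k$, and maps $C_b^k$ to $C_b^{k+1}$ with norm $O(t^{-1/2})$ for $t\le1$. Duhamel's formula therefore gives a local solution by contraction. The a priori bound keeps $h$ in a compact subinterval of $(0,\infty)$. The singular Gronwall lemma and induction on $k$ then give the derivative bounds and global existence. This proves (i).

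For periodic coefficients, (ii) shows that $(r_{t+nT})_n$ is a Cauchy sequence in the uniform norm. By (i) its derivatives are bounded uniformly in $n$. The limit is a periodic solution, and it is unique by (ii). For stationary coefficients this applies to every $T$.
\end{proof}

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{ass}, every admissible pair generates a unique global admissible WFR-GDA flow. The functional $\phi$ has a unique saddle point, which is admissible, and
\begin{equation}\label{eq:gap}
\phi(\mu,\nu^\ast)-\phi(\mu^\ast,\nu)=\tau\KL(\mu|\mu^\ast)+\tau\KL(\nu|\nu^\ast).
\end{equation}
\end{proposition}

\begin{proof}
The first player has $g=B\int y\dd\nu$ and $V^0=\int\ell_0(\cdot,y)\dd\nu$. The quantities $g$, $V^0$ and $x\cdot\nabla V^0$ are locally Lipschitz functions of the opponent's pair $(b,r)$ in the uniform norm, with values in every $C_b^k$. The same holds for the second player. By Lemma~\ref{lem:HJ}(i),(ii), solving \eqref{eq:b}--\eqref{eq:r} against given opponents is thus a contraction in the uniform norm for short times.

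The term $b\cdot(b+g)$ in $S$ only adds a function of time to $r$, so we may drop it here. Then $\|r_t\|_\infty\le C(1+\sup_{[0,t]}|b|)$. In the Euclidean case, the relative entropy of $\mu_t$ with respect to the Gaussian $N(b/K,\tau I/K)$ is at most $2\|r_t\|_\infty$. The Gaussian transport inequality gives $|\int x\dd\mu_t|\le|b|/K+C\|r_t\|_\infty^{1/2}$. Gronwall's lemma, applied to \eqref{eq:b} for the two players together, excludes blow-up.

For the saddle point, consider
\[
G(\mu)\coloneqq\sup_\nu\phi(\mu,\nu)=\tau H(\mu)+\tau\log\int\exp\Big(\frac1\tau\int\ell(x,y)\dd\mu(x)\Big)\dd y .
\]
Testing with a centered Gaussian $\nu$ shows that $G$ is bounded below and that second moments are bounded on its sublevel sets. On these sets $G$ is the sum of $\tau$ times a relative entropy and a weakly continuous term. On tori the same conclusions are immediate. So $G$ has a minimizer $\mu^\ast$. Let $\nu^\ast$ be the Gibbs measure which maximizes $\phi(\mu^\ast,\cdot)$. Differentiate the logarithmic term along $(1-s)\mu^\ast+s\mu$ at $s=0$, and use the convexity of $H$. This gives $\phi(\mu,\nu^\ast)\ge\phi(\mu^\ast,\nu^\ast)$. Hence $\mu^\ast$ is also a Gibbs measure. Admissibility and \eqref{eq:gap} follow, and \eqref{eq:gap} implies uniqueness.
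\end{proof}

\section{A system of EVIs for Wasserstein--Fisher--Rao flows}\label{sec:evi}

We use one fact from optimal transport, the displacement convexity of the entropy in its first-order form. Let $\sigma,\rho\in\Ptwo$, and let $\sigma$ have finite entropy and a $W^{1,1}$ density with $\nabla\sigma/\sigma\in L^2(\sigma)$. Let $x\mapsto x+w(x)$ be the optimal map from $\sigma$ to $\rho$, where $w$ is the shortest displacement on a torus. Then
\begin{equation}\label{eq:displ}
H(\rho)\ge H(\sigma)+\int w\cdot\nabla\sigma\dd x .
\end{equation}
See \cite[Section~10.1.1 and Theorem~10.4.6]{AGS} and \cite[Theorem~23.14]{Villani}.

\subsection{Basic properties of the divergence}

The minimum in \eqref{eq:D} is attained, since $\KL(\cdot|\mu)$ has weakly compact sublevel sets and $W_2$ is weakly lower semicontinuous.

\begin{lemma}\label{lem:D}
We have $(2\gamma+\alpha/2)^{-1}\,\mathsf d^2(\rho,\mu)\le\D(\rho,\mu)\le W_2^2(\rho,\mu)/(2\gamma)$.

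Suppose moreover that $\mu=\e^{-u}$, where $u\in C^2$ has bounded Hessian. Let $\sigma$ be a minimizer in \eqref{eq:D}, and let $\mathrm{id}+w$ be the optimal map from $\sigma$ to $\rho$. Then
\begin{equation}\label{eq:EL}
\frac\gamma\alpha\int(\nabla u\cdot\zeta-\dv\zeta)\dd\sigma=\int w\cdot\zeta\dd\sigma
\end{equation}
for every $C^1$ vector field $\zeta$ with bounded derivative, and
\begin{equation}\label{eq:key}
-\int w\cdot\nabla u\dd\sigma\le H(\rho)-H(\sigma)-\frac\alpha\gamma W_2^2(\rho,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is the choice $\sigma=\mu$. Pinsker's inequality gives $\mathsf d(\rho,\mu)\le W_2(\rho,\sigma)+(\KL(\sigma|\mu)/2)^{1/2}$, and the lower bound follows by Cauchy--Schwarz.

Since $u$ grows at most quadratically, $H(\sigma)=\KL(\sigma|\mu)-\int u\dd\sigma$ is finite. For small $|\varepsilon|$ the map $\mathrm{id}+\varepsilon\zeta$ is a diffeomorphism. The image $\sigma_\varepsilon$ of $\sigma$ under it satisfies
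\begin{align*}
\KL(\sigma_\varepsilon|\mu)&=\KL(\sigma|\mu)+\varepsilon\int(\nabla u\cdot\zeta-\dv\zeta)\dd\sigma+O(\varepsilon^2),\\
W_2^2(\rho,\sigma_\varepsilon)&\le W_2^2(\rho,\sigma)-2\varepsilon\int w\cdot\zeta\dd\sigma+O(\varepsilon^2).
\end{align*}
Minimality for both signs of $\varepsilon$ gives \eqref{eq:EL}. With $\zeta\in C_c^\infty$, this identity says that
\[
\nabla\sigma=\Big(\frac\alpha\gamma w-\nabla u\Big)\sigma
\]
in the sense of distributions. The bracket belongs to $L^2(\sigma)$. Inserting this expression in \eqref{eq:displ} gives \eqref{eq:key}.
\end{proof}

\subsection{The inequality for one player}

\begin{proposition}\label{prop:evi}
Let $V_t\in C^2$ satisfy $\nabla^2V_t\ge\lambda I$, and let $|V_t(0)|+|\nabla V_t(0)|+\|\nabla^2V_t\|_\infty$ be locally bounded in $t$. Let $\mu_t$ be a regular solution of \eqref{eq:WFR}, and put $F_t(\rho)\coloneqq\int V_t\dd\rho+\tau H(\rho)$. For $\rho\in\Ptwo$ of finite entropy, the function $t\mapsto\D(\rho,\mu_t)$ is locally Lipschitz, and
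\begin{equation}\label{eq:evi1}
\Urd\D(\rho,\mu_t)+\Big(\frac\lambda2+\frac{\alpha\tau}\gamma\Big)W_2^2(\rho,\sigma_t)+\tau\KL(\sigma_t|\mu_t)\le F_t(\rho)-F_t(\mu_t),
\end{equation}
where $\sigma_t$ is a minimizer for $\D(\rho,\mu_t)$.
\end{proposition}

\begin{proof}
Write $\mu_t=\e^{-u_t}$. By \eqref{eq:WFR},
\[
\partial_tu=\gamma(\nabla u\cdot\nabla\Psi-\Delta\Psi)+\alpha\Big(\Psi-\int\Psi\dd\mu\Big),
\]
so $|\partial_tu|\le C(1+|x|^2)$ locally uniformly in time. Using $\sigma_t$ as a competitor at time $s$ gives
\[
\D(\rho,\mu_s)-\D(\rho,\mu_t)\le\frac1\alpha\int(u_s-u_t)\dd\sigma_t .
\]
The second moments of $\sigma_t$ are locally bounded, because $W_2(\rho,\sigma_t)\le W_2(\rho,\mu_t)$. The Lipschitz property follows. Now let $s\downarrow t$, omit the index $t$, and apply \eqref{eq:EL} with $\zeta=\nabla\Psi$:
\begin{equation}\label{eq:linearization}
\Urd\D(\rho,\mu_t)\le\frac1\alpha\int\partial_tu\dd\sigma=\int(\Psi+w\cdot\nabla\Psi)\dd\sigma-\int\Psi\dd\mu .
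\end{equation}
Birth--death has produced the value of $\Psi$ and transport has produced its gradient. Together they form the first-order Taylor approximation of $\Psi(x+w(x))$.

We estimate the two parts of $\Psi=V-\tau u$ separately. Since $\nabla^2V\ge\lambda I$,
\[
\int(V+w\cdot\nabla V)\dd\sigma\le\int V\dd\rho-\frac\lambda2W_2^2(\rho,\sigma).
\]
Next, $-\int u\dd\sigma=H(\sigma)-\KL(\sigma|\mu)$ and $\int u\dd\mu=-H(\mu)$. Hence \eqref{eq:key} gives
\[
-\int(u+w\cdot\nabla u)\dd\sigma+\int u\dd\mu\le H(\rho)-H(\mu)-\KL(\sigma|\mu)-\frac\alpha\gamma W_2^2(\rho,\sigma).
\]
Substituting both estimates in \eqref{eq:linearization} proves \eqref{eq:evi1}.
\end{proof}

\subsection{Convergence to the saddle point}

\begin{proof}[Proof of Theorem~\ref{thm:evi}]
The two terms of \eqref{eq:evi1} which involve $\sigma_t$ add up to
\[
(\gamma\lambda+2\alpha\tau)\frac{W_2^2(\rho,\sigma_t)}{2\gamma}+\alpha\tau\frac{\KL(\sigma_t|\mu_t)}\alpha\ge\kappa\,\D(\rho,\mu_t).
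\]
Proposition~\ref{prop:evi} applies to each player. The right-hand side of \eqref{eq:evi1} is $\phi(\rho,\nu_t)-\phi(\mu_t,\nu_t)$ for the first player and $\phi(\mu_t,\nu_t)-\phi(\mu_t,\rho')$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Existence and uniqueness are Proposition~\ref{prop:wp}. Add the two EVIs with $(\rho,\rho')=(\mu^\ast,\nu^\ast)$ and use \eqref{eq:gap}:
\begin{equation}\label{eq:decay}
\Urd\mathcal D+\kappa\mathcal D+\tau\mathcal E\le0,\qquad\mathcal E(t)\coloneqq\KL(\mu_t|\mu^\ast)+\KL(\nu_t|\nu^\ast).
\end{equation}
The measures $\mu^\ast,\nu^\ast$ are bounded perturbations of Gaussian or uniform measures. They therefore satisfy a log-Sobolev inequality \cite{HS}, and hence Talagrand's inequality $W_2^2\le C\KL$ \cite{OV}. By Lemma~\ref{lem:D}, $\tau\mathcal E\ge c\mathcal D$ with $c=2\gamma\tau/C$. Gronwall's lemma gives the bound on $\mathcal D$, and Lemma~\ref{lem:D} converts it into the bound on $\mathsf d$.
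\end{proof}

\begin{remark}
Proposition~\ref{prop:evi} does not use bilinearity. The EVIs therefore hold for regular flows when $\iint\ell\dd(\mu\otimes\nu)$ is replaced by a functional which is convex-concave under mixtures, provided the two players' potentials satisfy the hypotheses of that proposition. For a fixed $V$ with Gibbs measure $\pi\propto\e^{-V/\tau}$ in $\Ptwo$, it gives $\D(\pi,\mu_t)\le\e^{-\kappa t}W_2^2(\pi,\mu_0)/(2\gamma)$ for the birth--death Langevin sampler of \cite{LLN}.
\end{remark}

\section{Existence of periodic flows below the threshold}\label{sec:periodic}

This section proves Theorem~\ref{thm:sharp}. Measure lengths in units of $\sqrt{\gamma/\alpha}$, times in units of $1/(\alpha\tau)$, and payoffs in units of $\tau$. This replaces $\lambda$ by $\gamma\lambda/(\alpha\tau)$, so we may assume
\[
\gamma=\alpha=\tau=1,\qquad\Lambda\coloneqq-\lambda>2 .
\]
We first find a one-dimensional potential which returns energy to a fast periodic force. We then spread this gain over all harmonics of the force. Finally we couple phase-shifted copies so that they supply each other's forces. Throughout, $\av{\cdot}$ denotes the average over a period.

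\subsection{A periodically forced equation on the line}

Fix $K>0$, and call $U\colon\R\to\R$ a \emph{well} if $U_0\coloneqq U-Kx^2/2$ belongs to $C_c^\infty$. Let $g$ be continuous with period $2\pi/\omega$. Equation \eqref{eq:b} has a unique periodic solution. By Lemma~\ref{lem:HJ}(iii), the equation
\begin{equation}\label{eq:forced}
\partial_tu=u_x\Psi_x-\Psi_{xx}+\Psi,\qquad\Psi=U+g(t)x-u,
\end{equation}
therefore has a unique periodic solution of the form \eqref{eq:ansatz}. Let $\mu_t\propto\e^{-u_t}$ be the corresponding probability density. We call $m(t)\coloneqq\int x\dd\mu_t$ the \emph{response} to $g$, and $\av{gm}$ the \emph{gain}. If $\av g=0$, then
\[
\av{gm}=\sum_{k\ge1}\Gamma_k,\qquad\Gamma_k\coloneqq2\operatorname{Re}\big(\hat g_k\overline{\hat m_k}\big),
\]
where hats denote Fourier coefficients. We call $\Gamma_k$ the \emph{gain at harmonic $k$}.

\begin{lemma}\label{lem:response}
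For fixed $\omega$, the map $g\mapsto m$ is continuous in the uniform norm, and it sends bounded sets to bounded sets of Lipschitz functions. Moreover,
\begin{equation}\label{eq:gain}
\av{gm}=\av{\int(u_t-U)\dd\mu_t}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $b,\beta,S$ depend continuously on $g$ in the uniform norm. So does $r$, by Lemma~\ref{lem:HJ}(ii) with $t\to\infty$, and hence so does $m$. For $g$ in a bounded set, Lemma~\ref{lem:HJ}(i) gives $|\partial_tu|\le C(1+|x|)$. This bounds $\dot m=-\operatorname{Cov}_{\mu_t}(x,\partial_tu)$. Finally, an integration by parts gives $\frac{\mathrm d}{\mathrm dt}\log\int\e^{-u}\dd x=-\int\Psi\dd\mu_t$. Averaging over a period yields \eqref{eq:gain}.
\end{proof}

\subsection{The high-frequency limit}

Let $p$ be a $2\pi$-periodic $C^1$ function with $\av p=0$, and take
\begin{equation}\label{eq:fast}
g(t)=-\omega p'(\omega t).
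\end{equation}
Such a force translates and tilts the density. To remove both effects, write
\[
u(t,x)=v(t,\xi)-p\xi-p^2/2,\qquad\xi=x-p,\quad p=p(\omega t).
\]
Then \eqref{eq:forced} becomes $\partial_tv=N_{p(\omega t)}[v]$, where for $q\in\R$
\[
N_q[v]\coloneqq(v'-q)\psi_q[v]'-\psi_q[v]''+\psi_q[v],\qquad\psi_q[v]\coloneqq U(\xi+q)-v+q\xi+q^2/2 ,
\]
and primes on functions of $\xi$ denote $\xi$-derivatives. For $v=K\xi^2/2+r$ we compute
\begin{equation}\label{eq:Nq}
N_q[v]=r''-(r')^2+\big((K+2)q+U_0'(\xi+q)-K\xi\big)r'-r+(K+1)^2q\xi+S_q,
\end{equation}
with $S_q=(K\xi-q)U_0'(\xi+q)+(U_0-U_0'')(\xi+q)-(K+1)q^2/2$.

Now let $p$ be any bounded measurable periodic function with $\av p=0$. The term $(K+1)^2p\xi$ averages to zero, so the equation $\av{N_p[v]}=0$ is a stationary case of \eqref{eq:r}. It has a unique solution $v_p\in K\xi^2/2+C_b^\infty$. Let $\pi_{p,q}$ be the probability density proportional to $\e^{-v_p(\xi)+q\xi}$, and set
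\[
\Phi_p(q)\coloneqq\frac{q^2}2+\log\int\e^{-v_p+q\xi}\dd\xi,\qquad
\Wk(p)\coloneqq-\frac1{2\pi}\int_0^{2\pi}\!\!\int\psi_{p(s)}[v_p]\dd\pi_{p,p(s)}\dd s .
\]

\begin{lemma}[Averaging]\label{lem:average}
\begin{enumerate}
\item[(i)] If mean-zero functions $p_n$ are uniformly bounded and converge to $p$ in $L^1$, then $\|v_{p_n}-v_p\|_\infty\to0$ and $\Wk(p_n)\to\Wk(p)$. Also $v_0=U$ and $\Wk(0)=0$.
\item[(ii)] For the force \eqref{eq:fast}, as $\omega\to\infty$,
\[
\sup_t|m(t)-\Phi_p'(p(\omega t))|\to0\quad\text{and}\quad\av{gm}\to\Wk(p),
\]
uniformly over any uniformly bounded family of functions $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the coefficients of the averaged equations converge uniformly, because $U_0$ has compact support. Lemma~\ref{lem:HJ}(ii) gives the convergence of $v_{p_n}$, and that of $\Wk$ follows by dominated convergence. For $p=0$ we have $\psi_0[U]=0$.

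For (ii) we use a perturbed test function, as in \cite{Evans}. The corrector $\chi(s,\xi)\coloneqq\int_0^sN_{p(s')}[v_p](\xi)\dd s'$ is periodic in $s$. Subtracting the averaged equation from \eqref{eq:Nq} shows that $\chi$ is the sum of a bounded multiple of $\xi$ and a function bounded in every $C_b^k$. For any $f$,
\[
N_q[v_p+f]-N_q[v_p]=f''-(f')^2+(O(1)-K\xi)f'-f ,
\]
where $O(1)$ is bounded for $|q|\le\|p\|_\infty$ and does not depend on $f$. Put $\varrho(\xi)=\sqrt{1+\xi^2}$ and
\[
v^\pm(t,\xi)\coloneqq v_p(\xi)+\omega^{-1}\big(\chi(\omega t,\xi)\pm M(\varrho(\xi)+M')\big).
\]
Since $\partial_tv^\pm=N_{p(\omega t)}[v_p]$ and $\xi\varrho'\ge0$, we get
\[
\pm\omega\big(\partial_tv^\pm-N_{p(\omega t)}[v^\pm]\big)\ge M(\varrho+M'-C)-C\varrho-C(1+M^2)/\omega ,
\]
where $C$ depends only on $U$ and a bound for $\|p\|_\infty$. The right-hand side is positive for $M'=C$, $M=C+1$ and large $\omega$. After undoing the change of variables, Lemma~\ref{lem:HJ}(iii) gives $v^-\le v\le v^+$. Thus $|v-v_p|\le C'\varrho/\omega$.

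In the variable $\xi$ we have $\mu_t\propto\e^{-v+p\xi}$ and $u-U=-\psi_p[v]$. Since $\e^{-v_p}$ has Gaussian tails, both limits follow, the second one from \eqref{eq:gain}.
\end{proof}

\subsection{A well with positive gain}

The next lemma is the only place where $\Lambda>2$ is used. In its proof, a narrow density is thrown back and forth between two convex corners at $\pm1$, which are joined by a concave parabola. The parabola pushes the density outward with force $\Lambda$. A corner of strength slightly above $2$ is enough to keep it narrow.

\begin{lemma}\label{lem:active}
There are $K>0$, a well $U$ with $U''\ge-\Lambda$, and an even trigonometric polynomial $p$ with $\av p=0$ and $\Wk(p)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the potential.} Choose $1<c_1<c_2<\Lambda-1$. Then choose $K>\Lambda+2c_2$ so large that
\begin{equation}\label{eq:Kchoice}
c_1(c_2-c_1)-\tfrac12(c_1+1)\Lambda\xi+\tfrac14(K-\Lambda)\xi^2\ge0\quad\text{for all }\xi\in\R .
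\end{equation}
Consider the even Lipschitz-on-compacts function whose derivative is
\[
-\Lambda x\ \text{ on }(0,1),\qquad\min\{2c_2-\Lambda+2K(x-1),\,Kx\}\ \text{ on }(1,\infty).
\]
Its derivative jumps upward by $2c_2$ at $\pm1$. Let $Q$ be its convolution with a smooth even probability density supported in $[-\eta,\eta]$. Let $J$ be the convolution of $|\cdot|$ with the same density. Then $Q''\ge-\Lambda$, and $Q$ is a well after a constant is added. Put
\[
\bar Q(\xi)\coloneqq\tfrac12\big(Q(\xi+1)+Q(\xi-1)\big),\qquad P(\xi)\coloneqq\tfrac12\big(Q'(\xi+1)-Q'(\xi-1)\big).
\]
Both functions are even. In what follows, $O(\eta)$ and $C_1,C_2$ involve constants which depend only on $c_1,c_2,\Lambda,K$. We have
\begin{align}
&P\ge c_2-\Lambda&&\text{on }\R,\label{eq:Q1}\\
&\bar Q'=c_2J'+O(\eta),\quad P=c_2-\Lambda+O(\eta)&&\text{on }[-\eta,\eta],\label{eq:Q2}\\
&Q'(\xi+1)\ge2c_2-\Lambda+K\xi,\quad Q'(\xi-1)\ge\Lambda-\Lambda\xi&&\text{for }\xi\ge\eta.\label{eq:Q3}
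\end{align}
The last two lines are read off from the definition. For \eqref{eq:Q1}, note that $P(\xi)$ is the average of the second derivative over $[\xi-1,\xi+1]$. Before convolution, this interval contains a jump if $0<|\xi|<2$, and lies in the convex region if $|\xi|>2$. Convolution preserves the resulting bound.

Take $U(x)\coloneqq R^2Q(x/R)$ and the square wave $p(s)\coloneqq R\operatorname{sign}(\cos s)$, with $R$ large. In terms of $v(\xi)\coloneqq R^{-2}v_p(R\xi)$, the averaged equation reads
\begin{equation}\label{eq:scaled}
\mathcal N[v]+R^{-2}(v''-\bar Q'')=0,\qquad\mathcal N[v]\coloneqq v'(\bar Q'-v')+\bar Q-v-P-\tfrac12 .
\end{equation}

\emph{Step 2: barriers.} Let $c_0\coloneqq\bar Q(0)+\Lambda-c_2-\frac12$. We claim that, for a suitable $C_1$ and all large $R$,
\begin{equation}\label{eq:barriers}
\underline v\coloneqq c_0-C_1\eta+c_1J\ \le\ v\ \le\ c_0+\bar Q-\bar Q(0).
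\end{equation}
The function on the right is a supersolution of \eqref{eq:scaled} by \eqref{eq:Q1}. So the upper bound follows from Lemma~\ref{lem:HJ}(iii).

On $[-\eta,\eta]$, \eqref{eq:Q2} gives $\mathcal N[\underline v]=c_1(c_2-c_1)(J')^2+C_1\eta+O(\eta)$. For $\xi\ge\eta$ we have $J(\xi)=\xi$, and \eqref{eq:Q3} gives
\begin{align*}
c_1\bar Q'-P&=\tfrac12(c_1-1)Q'(\xi+1)+\tfrac12(c_1+1)Q'(\xi-1)\\
&\ge(c_1-1)c_2+\Lambda-\tfrac12(c_1+1)\Lambda\xi,\\
\bar Q(\xi)-\bar Q(0)&\ge c_2\xi+\tfrac14(K-\Lambda)\xi^2+O(\eta).
\end{align*}
Hence $\mathcal N[\underline v]$ is at least the left-hand side of \eqref{eq:Kchoice} plus $C_1\eta+O(\eta)$. By evenness, we can choose $C_1$ so that $\mathcal N[\underline v]\ge\eta$ on $\R$. Since $\underline v''-\bar Q''$ is bounded, $\underline v$ is a subsolution of \eqref{eq:scaled} for large $R$. The difference $\underline v-v$ tends to $-\infty$ at infinity, and by the maximum principle it has no positive maximum. This proves \eqref{eq:barriers}.

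\emph{Step 3: the gain.} After rescaling, $\pi_{p,\pm R}$ has density proportional to $\exp(-R^2(v\mp\xi))$. By \eqref{eq:barriers} and $J\ge|\cdot|$,
\[
v\mp\xi\ge c_0-C_1\eta+(c_1-1)|\xi|\quad\text{on }\R,
\]
whereas $v\mp\xi\le c_0+\eta$ on a neighborhood of $0$ which does not depend on $R$. Put $C_2=(C_1+2)/(c_1-1)$. Then the integral of $1+\xi^2$ over $\{|\xi|>C_2\eta\}$ against either density tends to $0$ as $R\to\infty$.

The integrand in $R^{-2}\Wk(p)$ is $v(\xi)-Q(\xi\pm1)\mp\xi-\frac12$. It is bounded below by a multiple of $-(1+\xi^2)$, uniformly in $R$. Since $\bar Q(0)=Q(\pm1)$, on $\{|\xi|\le C_2\eta\}$ it is at least
\[
c_0-Q(1)-\tfrac12+O(\eta)=\Lambda-c_2-1+O(\eta).
\]
This is positive for small $\eta$. Fix such an $\eta$, and then $R$ so large that $\Wk(p)>0$. By Lemma~\ref{lem:average}(i), we may replace $p$ by one of its Fej\'er means.
\end{proof}

\subsection{Redistribution of the gain among harmonics}

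We keep this value of $K$ from now on.

\begin{lemma}\label{lem:spread}
There are $n\ge1$, $\omega>0$, wells $U^1,\dots,U^n$ with $(U^i)''\ge-\Lambda$, and forces $g^1,\dots,g^n$ containing only the frequencies $\omega,2\omega,\dots,n\omega$, such that
\[
\sum_{i=1}^n\Gamma^i_k>0\qquad\text{for }k=1,\dots,n .
\]
Here $\Gamma_k^i$ is the gain at harmonic $k$ of $U^i$ under $g^i$.
\end{lemma}

\begin{proof}
Let $U^1,p$ be given by Lemma~\ref{lem:active}. Let $n$ be the degree of $p$, define $g^1$ by \eqref{eq:fast}, and put $\varepsilon\coloneqq\Wk(p)/(4n)$. The function $\Phi_p'\circ p$ is even, and every harmonic of $p'$ is odd. Lemma~\ref{lem:average}(ii) therefore gives $\Gamma^1_k=o(\omega)$ for each $k$.

For $2\le k\le n$, choose a convex well $U^k$ whose Gibbs density has a nonzero cumulant of order $k+1$. To find one, perturb $Kx^2/2$ by $\delta f$, where $f\in C_c^\infty$ is not orthogonal to the Hermite polynomial of degree $k+1$ for the weight $\e^{-Kx^2/2}$. The derivative of the cumulant at $\delta=0$ is a nonzero multiple of this inner product.

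Force $U^k$ according to \eqref{eq:fast}, with $p$ replaced by
\[
p_\theta(s)\coloneqq a\big(\cos s+\cos(ks+\theta)\big),\qquad|\theta|\le\pi/2 .
\]
By Lemma~\ref{lem:average}(ii),
\[
\omega^{-1}\Gamma^k_k\longrightarrow ka\av{\sin(ks+\theta)\,\Phi_{p_\theta}'(p_\theta(s))}\qquad(\omega\to\infty).
\]
We expand $\Phi_{p_\theta}'$ at $0$ and use $a\av{\sin(ks+\theta)p_\theta^{j-1}}=-j^{-1}\partial_\theta\av{p_\theta^j}$. The moment $\av{p_\theta^j}$ does not depend on $\theta$ for $j\le k$. For $j=k+1$ it equals a constant plus $(k+1)2^{-k}a^{k+1}\cos\theta$. By Lemma~\ref{lem:average}(i), $\Phi_{p_\theta}\to\Phi_0$ locally uniformly with all derivatives as $a\to0$. So the limit above equals
\[
a^{k+1}\Big(\frac{\Phi_0^{(k+1)}(0)}{2^k(k-1)!}\sin\theta+o(1)\Big)\qquad(a\to0),
\]
and $\Phi_0^{(k+1)}(0)$ is the nonzero cumulant. Fix $a$ so small that this limit has opposite signs at $\theta=\pm\pi/2$, and that $|\Wk(p_\theta)|<\varepsilon$ for all $\theta$.

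For large $\omega$, the values of $\Gamma_k^k$ at $\theta=\pm\pi/2$ have opposite signs and are of order $\omega$. By Lemma~\ref{lem:response}, $\Gamma^k_k$ is continuous in $\theta$. We can therefore choose $\theta$ so that $\Gamma_k^1+\Gamma_k^k=\varepsilon$. No other force contains harmonic $k$, so the claim holds for $k\ge2$.

For large $\omega$, the gains of all wells at all harmonics add up to at least $\Wk(p)-2n\varepsilon$. The total at harmonic $1$ is thus at least $\Wk(p)-3n\varepsilon>0$.
\end{proof}

\subsection{Construction of the game}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix the data of Lemma~\ref{lem:spread} and put $T=2\pi/\omega$. Add the Gaussian well $U^0=Kx^2/2$. By \eqref{eq:b}, its response solves the linear equation $\dot m=-(K+1)(m+g/K)$. For any $A_1,\dots,A_n$ there is therefore a force $g^0$, with harmonics $1,\dots,n$, whose response is $\sum_kA_k\cos k\omega t$. Its gain at harmonic $k$ is $-KA_k^2/2$.

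\emph{Step 1: cancelling the gains.} For small $\delta>0$, let $\mathcal B$ be the closed convex set of continuous $T$-periodic functions $h\colon\R\to\R^{n+1}$ with $\|h\|_\infty\le\delta$ and $\hat h_j=0$ for $|j|\le n$. Given $h\in\mathcal B$, apply the force $g^i+h^i$ to $U^i$ for $0\le i\le n$. By Lemma~\ref{lem:response}, the sums $\sum_{i\ge1}\Gamma_k^i$ for $k\le n$ stay between two positive constants if $\delta$ is small. Choose $A_k=A_k(h)>0$ so that the Gaussian well cancels them exactly. This is possible because $h^0$ does not affect the first $n$ harmonics of its response.

Write $g,m\colon\R\to\R^{n+1}$ for the resulting vectors of forces and responses. For $1\le k\le n$, the number $\hat g_k^{\,*}\hat m_k$ is purely imaginary and $|\hat m_k|\ge A_k/2$. Hence
\[
M_k\coloneqq\frac{\hat g_k\hat m_k^*-\hat m_k\hat g_k^{\,*}}{|\hat m_k|^2}+\frac{\hat g_k^{\,*}\hat m_k}{|\hat m_k|^4}\,\hat m_k\hat m_k^*
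\]
is a skew-Hermitian matrix with $M_k\hat m_k=\hat g_k$. It is bounded and continuous as a function of $h\in\mathcal B$.

\emph{Step 2: matching the high harmonics.} Let $N>2n$. Extend $(M_k)$ to an $N$-periodic sequence on $\Z$ by setting $M_{-k}=\overline{M_k}$ for $1\le k\le n$, and $M_j=0$ on the remaining residues. Define
\[
\mathcal T(h)\coloneqq\sum_{|j|>n}M_j\hat m_j\e^{\mathrm ij\omega t}.
\]
Only indices with $|j|\ge N-n$ contribute. By Lemma~\ref{lem:response}, $m$ is bounded in $H^1$ uniformly on $\mathcal B$. Consequently $\mathcal T(h)$ is bounded in $H^1$ and $\|\mathcal T(h)\|_\infty\le C(N-n)^{-1/2}$, with $C$ independent of $h$ and $N$. For large $N$, the map $\mathcal T$ thus sends $\mathcal B$ into a compact subset of $\mathcal B$. It is continuous with values in $L^2$, and hence in the uniform norm by the $H^1$ bound. Schauder's theorem gives a fixed point. At this fixed point,
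\begin{equation}\label{eq:closed}
\hat g_j=M_j\hat m_j\qquad\text{for all }j\in\Z .
\end{equation}

\emph{Step 3: the ring.} Let $d=N(n+1)$, and write $x=(x_l^i)\in\R^d$ with $l\in\Z/N\Z$ and $0\le i\le n$. Define
\[
\mathcal U(x)\coloneqq\sum_{l,i}U^i(x^i_l),\qquad\Omega_{ll'}\coloneqq\frac1N\sum_{j=0}^{N-1}M_j\e^{2\pi\mathrm ij(l-l')/N}.
\]
The block matrix $\Omega$ is real because $M_{-j}=\overline{M_j}$. It is antisymmetric because each $M_j$ is skew-Hermitian. By \eqref{eq:closed},
\begin{equation}\label{eq:ring}
\sum_{l'}\Omega_{ll'}\,m(t+l'T/N)=g(t+lT/N).
\end{equation}
Let $\mu_t$ be the product, over all $l$ and $i$, of the forced density of $U^i$ at time $t+lT/N$. Equation \eqref{eq:HJ} is preserved under sums of functions of separate variables. By \eqref{eq:ring}, $\mu_t$ therefore solves \eqref{eq:WFR} with
\[
V_t(x)=\mathcal U(x)+x\cdot\Omega\int y\dd\mu_t(y).
\]
Take $\ell(x,y)=\mathcal U(x)-\mathcal U(y)+x\cdot\Omega y$ and $\nu_t=\mu_t$. Since $\Omega$ is antisymmetric, $V_t$ is the potential of both players up to additive constants. So $(\mu_t,\mu_t)$ is a $T$-periodic admissible WFR-GDA flow. It is nonconstant because $A_1>0$. Finally, $\nabla^2\mathcal U\ge-\Lambda I$, and Assumption~\ref{ass} holds because every $U^i$ is a well.
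\end{proof}

\section{Applications to smooth zero-sum games on the torus}\label{sec:torus}

We return to general $\gamma,\alpha,\tau$ and to the setting of \cite{WC24}, namely $\X=\Y=\T^d=\R^d/\Z^d$. Every smooth payoff is $(-\Lambda)$-convex-concave for some $\Lambda>0$. We show that the Nikaid\^o--Isoda duality gap
\[
\NI(\mu,\nu)\coloneqq\sup_{\rho,\rho'}\big(\phi(\mu,\rho')-\phi(\rho,\nu)\big)
\]
decays exponentially along the flow itself, uniformly over all initial data.

\begin{corollary}\label{cor:torus}
Let $\ell$ be smooth and $(-\Lambda)$-convex-concave on $\T^d\times\T^d$. If $\alpha\ge\gamma\Lambda/(2\tau)$, the WFR-GDA flow converges exponentially to $(\mu^\ast,\nu^\ast)$ from every pair of smooth positive densities. If the inequality is strict, then $\kappa=\min\{\alpha\tau,2\alpha\tau-\gamma\Lambda\}>0$ and
\[
\NI(\mu_t,\nu_t)\le\frac{d(\kappa+M)}{4\gamma}\Big(1+\frac{(\osc\ell)^2}{4\tau^2}\Big)\e^{1-\kappa t}\qquad\text{for }t\ge1/\kappa,
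\]
where $M\coloneqq\big(\gamma\|\nabla\ell\|_\infty^2+\alpha(\osc\ell)^2\big)/(2\tau)$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:conv}. For the second, put $f=\log(\mu_t/\mu^\ast)$ and $\tilde V=\int\ell(\cdot,y)\dd(\nu_t-\nu^\ast)$. Then $\Psi=\tau f+\tilde V$ up to a constant. By Pinsker's inequality,
\[
\|\nabla\tilde V\|_\infty^2\le2\|\nabla\ell\|_\infty^2\KL(\nu_t|\nu^\ast),\qquad(\osc\tilde V)^2\le2(\osc\ell)^2\KL(\nu_t|\nu^\ast).
\]
Equation \eqref{eq:WFR} and Young's inequality give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\KL(\mu_t|\mu^\ast)&=-\gamma\int\nabla f\cdot\nabla\Psi\dd\mu_t-\alpha\operatorname{Cov}_{\mu_t}(f,\Psi)\\
&\le\frac{\gamma\|\nabla\tilde V\|_\infty^2+\alpha(\osc\tilde V)^2}{4\tau}\le M\KL(\nu_t|\nu^\ast).
\end{align*}
The same holds for the second player. So the function $\mathcal E$ of \eqref{eq:decay} satisfies $\mathcal E(t)\le\mathcal E(s)+M\int_s^t\mathcal E$ for $s\le t$. Average over $s\in[t-1/\kappa,t]$, and use \eqref{eq:decay} together with $\mathcal D(0)\le d/(4\gamma)$:
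\[
\mathcal E(t)\le(\kappa+M)\int_{t-1/\kappa}^t\mathcal E\le\frac{\kappa+M}\tau\,\mathcal D(t-1/\kappa)\le\frac{d(\kappa+M)}{4\gamma\tau}\e^{1-\kappa t}.
\]
Finally, the Gibbs variational principle and Hoeffding's lemma give
\[
\phi(\mu^\ast,\nu_t)-\inf_\rho\phi(\rho,\nu_t)=\tau\log\int\exp\Big(-\frac{\tilde V-\int\tilde V\dd\mu^\ast}\tau\Big)\dd\mu^\ast\le\frac{(\osc\tilde V)^2}{8\tau}.
\]
Adding the symmetric estimate and \eqref{eq:gap} yields $\NI(\mu_t,\nu_t)\le\big(\tau+(\osc\ell)^2/(4\tau)\big)\mathcal E(t)$, which completes the proof.
\end{proof}

\begin{remark}[The unregularized game]
Let $\tau\le1$, and test $\NI$ with uniform measures on cubes of side $\tau$ centered at best responses. Since $H\ge0$ on $\T^d$, the duality gap of the game without entropy is at most
\[
\NI+\tau\big(\sqrt d\,\|\nabla\ell\|_\infty+2d\log(1/\tau)\big).
\]
Fix $\ell$ and $\gamma$. Choose $\tau$ of order $\varepsilon/\log(1/\varepsilon)$ and $\alpha=\gamma\Lambda/\tau$, so that $\kappa=\gamma\Lambda$. By Corollary~\ref{cor:torus}, $(\mu_t,\nu_t)$ is an $\varepsilon$-approximate mixed Nash equilibrium of the original game at all times beyond $O(\log(1/\varepsilon))$, from any smooth positive initial densities. The birth--death rate required is $O(\varepsilon^{-1}\log(1/\varepsilon))$.
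\end{remark}

\end{document}
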